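\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Bc}{\mathrm{B}}
\newcommand{\BSp}{\mathrm{BSp}}
\newcommand{\BSL}{\mathrm{BSL}}
\newcommand{\SGr}{\mathrm{SGr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\MSp}{\mathrm{MSp}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\A}{\mathbb{A}}
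\newcommand{\PP}{\mathbb{P}}
\newcommand{\SSp}{\mathbb{S}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\thc}{\operatorname{th}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\triv}{\mathbf{1}}

\begin{document}

\title[Witt groups from special linear cobordism]{Witt groups from special linear cobordism via Gysin sequences.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ananyevskiy's isomorphism
\[
\MSL_{\eta *}^{[\star]}(X)\otimes_{\MSL^{[2\star]}_{0}(\pt)}\W^{2\star}(\pt)\cong \W^\star(X)[\eta,\eta^{-1}]
\]
for smooth varieties $X$ over a field of characteristic not $2$, and of its version for all small pointed motivic spaces. The isomorphism is deduced from a K\"unneth formula, which is proved by induction along Gysin sequences. The only characteristic class involved is the Euler class. Neither the symplectic Conner--Floyd theorem of Panin and Walter nor the quaternionic and special linear projective bundle theorems are used.
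\end{abstract}

\maketitle

\section{Introduction.}

This paper gives a new proof of the theorem of Ananyevskiy \cite{An16} that recovers derived Witt groups from special linear algebraic cobordism. Its prototype is the theorem of Conner and Floyd \cite[Theorem~10.2]{CF}, by which symplectic cobordism determines real $K$-theory. Panin and Walter \cite{PW4} proved the corresponding statement for the algebraic cobordism spectrum $\MSp$ and the hermitian $K$-theory spectrum $\BO$. Ananyevskiy showed that $\MSL$ can take the place of $\MSp$ once the stable Hopf map $\eta$ is inverted: for every small pointed motivic space $Y$,
\[
\MSL^{[\star]}_{\eta *}(Y)\otimes_{\MSL^{[2\star]}_{0}(\pt)} \BO^{[2\star]}_{\eta 0}(\pt) \xrightarrow{\simeq} \BO^{[\star]}_{\eta*}(Y).
\]
For a smooth variety $X$ the target is $\W^\star(X)[\eta,\eta^{-1}]$. These statements are Theorem~\ref{thm_main} and Corollary~\ref{cor_main} below. As in \cite{An16}, the characteristic of the field is not inverted, and the tensor product is taken over the unlocalized ring $\MSL^{[2\star]}_{0}(\pt)$.

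The proof in \cite{An16}, the only earlier one we know of, combines two substantial theorems. One is the theorem of Panin and Walter, which depends on the quaternionic projective bundle theorem, Borel classes and the cohomology of quaternionic Grassmannians \cite{PW1}, and on the universality of $\MSp$ \cite{PW3}. The other is the splitting principle derived in \cite{An15} from the special linear projective bundle theorem. The passage to Witt groups is then made by computing the image of $\eta$ in hermitian $K$-theory exactly. The later work of Bachmann and Hopkins \cite{BH}, which determines the coefficients of $\MSL[\eta^{-1}]$, also builds on \cite{An15}.

We use none of these results, and the spectrum $\MSp$ plays no role. Besides the basic properties of Thom classes and classifying spaces, the proof needs only that $\Z\times\BSp$ represents symplectic $K$-theory, a fact that also underlies \cite{PW4}. To pass to Witt groups we add Schlichting's description of the negative hermitian $K$-groups and the value of $\W^\star(\PP^2)$.

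Section~2 fixes the notation. Section~3 proves two properties of Euler classes, and Section~4 applies them to classifying spaces. Section~5 treats hermitian $K$-theory, and Section~6 contains the main theorem.

The argument goes as follows. For a spectrum $Z$ consider the K\"unneth map
\[
\kappa_Z\colon \MSL^{[\star]}_*(Y)\otimes_{\MSL^{[2\star]}_0(\pt)}(\MSL\wedge Z)^{[2\star]}_0(\pt)\to(\MSL\wedge Z)^{[\star]}_*(Y).
\]
It is bijective for $Z=\BO$, which gives a right inverse to the Conner--Floyd map. It is surjective for $Z=\MSL$ after inverting $\eta$, which makes the right inverse two-sided. Both facts come from Gysin sequences. Since we work with the homology of classifying spaces, the Euler class acts locally nilpotently, and it is enough to understand its kernel. No basis has to be found and no inverse limit appears.

Several ingredients have well-known models. The use of K\"unneth maps is in the spirit of Adams \cite[III.13]{Ad74}. Induction along Gysin sequences is the classical way to treat $\mathrm{BSO}(n)$ \cite[\S15]{MS}, and Hornbostel and Wendt \cite{HW} used it for the Chow--Witt rings of $\BSp_{2m}$ and $\BSL_n$. Lemma~\ref{lem_split} is a homological counterpart of the splitting principles of \cite{PW1,An15}; related homology computations are obtained by dualization in \cite[Section~4]{BH}. The idea of reducing special linear bundles to symplectic ones is taken from \cite{An16}.

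\section{Preliminaries on $\SH(k)$ and special linear orientations.}

Fix a field $k$ with $\operatorname{char}k\ne2$. We work in the motivic stable homotopy category $\SH(k)$, with unit $\SSp$ and $T=\A^1/(\A^1-\{0\})\cong S^{2,1}$, and omit $\Sigma^\infty_T$ from the notation. For a spectrum $Z$ and a pointed motivic space $Y$ put
\[
Z^{[n]}_i(Y)=\Hom_{\SH(k)}(Y,Z\wedge S^{2n-i,n}).
\]
The symbols $\star$ and $*$ indicate direct sums over all integers. Unpointed spaces are given a disjoint base point. The space $Y$ is \emph{small} if $\Hom_{\SH(k)}(Y,-)$ preserves direct sums; this functor then takes sequential homotopy colimits to colimits. Smooth varieties are small. A $T$-spectrum with spaces $Z_n$ is the homotopy colimit of the $Z_n\wedge T^{-n}$, where $n$ may run through any infinite set of natural numbers.

In the cohomology of a commutative ring spectrum, elements of bidegrees $([n],i)$ and $([m],j)$ commute up to the unit $(-1)^{ij}\langle-1\rangle^{nm}$, where $\langle-1\rangle^2=1$ \cite[Lemma~6.1.1]{Mor04}. So elements of bidegree $([2n],0)$ are central.

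The \emph{stable Hopf map} $\eta\in\SSp^{[-1]}_{-1}(\pt)$ is obtained from
\[
H\colon\A^2-\{0\}\to\PP^1,\qquad H(x,y)=[x:y],
\]
by identifying the source, pointed at $(1,1)$, with $S^{3,2}$ and the target with $S^{2,1}$. A subscript $\eta$ on a bigraded module means localization at $\eta$, that is, the colimit along multiplication by $\eta$. This is an exact functor. The localization of $Z^{[\star]}_*(Y)$ is written $Z^{[\star]}_{\eta*}(Y)$.

From now on
\[
A=\MSL,\qquad B=\BO,\qquad R=A^{[2\star]}_0(\pt),\qquad \Lambda=B^{[2\star]}_0(\pt).
\]
Here $A$ and $B$ are the commutative ring spectra of \cite{PW3} and \cite{PW2}; denote their products by $m_A$ and $m_B$. A \emph{special linear bundle} is a vector bundle with trivialized determinant. We use the following from \cite{PW2} and \cite[Sections~4, 5]{PW3}.

(1) In both theories a special linear bundle $E$ of rank $n$ over a smooth variety $X$ has a Thom class $\thc(E)$ of bidegree $([n],0)$ on $\Th(E)=E/(E-X)$. These classes are compatible with pullbacks and with isomorphisms of special linear bundles, and are multiplicative in direct sums. For the trivialized bundle the Thom class is the $n$-fold $T$-suspension of $1$.

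(2) Let $V_N$ be the variety of injective linear maps $k^n\to k^N$, and let $\Tc(n,N)$ be the tautological special linear bundle over $\SGr(n,N)=V_N/\SL_n$. The $n$-th space of $A$ is $\varinjlim_N\Th(\Tc(n,N))$, and the canonical map $\Th(\Tc(n,N))\to A\wedge T^n$ is the Thom class.

(3) There is a morphism $\varphi\colon A\to B$ preserving all Thom classes, and in particular the unit \cite[Theorem~5.9]{PW3}.

We fix any $\varphi$ as in (3). It is not assumed to be a morphism of ring spectra, and the following lemma (compare \cite[Section~4]{An16}) makes up for that.

\begin{lemma}\label{lem_mult}
For small $Y$ and any spectrum $Z$, the morphisms $\varphi m_A$ and $m_B(\varphi\wedge\varphi)$ induce the same map $(A\wedge A\wedge Z)^{[\star]}_*(Y)\to(B\wedge Z)^{[\star]}_*(Y)$. In particular, $\varphi$ respects products of classes on small spaces.
\end{lemma}
\begin{proof}
By (2) and smallness, every class comes from $\Th(E')\wedge\Th(E'')\wedge Z$ via the Thom classes of two tautological bundles $E',E''$ of even rank. On $\Th(E')\wedge\Th(E'')=\Th(E'\times E'')$ both morphisms restrict to the Thom class of $E'\times E''$ in $B$.
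\end{proof}

\section{Euler classes and the Hopf map.}

Let $E$ be a special linear bundle of rank $n$ over a smooth variety $X$. Its \emph{Euler class} $e(E)\in A^{[n]}_0(X)$ is the pullback of $\thc(E)$ along the zero section. It is multiplicative in direct sums.

The diagonal $\Th(E)\to X_+\wedge\Th(E)$, the Thom class and $m_A$ give a morphism of left $A$-modules
\begin{equation}\label{eq_thom}
A\wedge\Th(E)\to A\wedge X_+\wedge T^n,
\end{equation}
natural under pullback. It is the identity for a trivialized bundle, hence an isomorphism in general by Mayer--Vietoris. The cofibre sequence defining $\Th(E)$ therefore yields the \emph{Gysin triangle}
\begin{equation}\label{eq_triangle}
A\wedge(E-X)_+\to A\wedge X_+\xrightarrow{e(E)}A\wedge X_+\wedge T^n,
\end{equation}
whose second arrow is the cap product with the Euler class.

Part (2) of the next lemma is known from work of Levine and Ananyevskiy, see \cite[Section~7]{An20} and \cite[Lemma~4.3]{Lev}. We include a direct proof, based on their idea of rescaling $E$ by a unit.

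\begin{lemma}\label{lem_euler}
\textup{(1)} If $n>0$, then $e(E)$ is nilpotent.

\textup{(2)} If $n$ is odd, then $\eta\, e(E)=0$.
\end{lemma}
\begin{proof}
(1) Cover $X$ by open sets $U_1,\dots,U_r$ over which $E$ has a nowhere vanishing section. Then $e(E)$ vanishes on $U_i$, so it comes from $X/U_i$. Thus $e(E)^r$ comes from $X/\bigcup U_i$, which is a point.

(2) For $j\in\Z$ define $\theta_j\colon\Gm_+\wedge T\to T$ by $\theta_j(t,y)=t^jy$. Let $\triv$ be the trivial line bundle. The pullback of $E\oplus\triv$ to $X\times\Gm$ has Thom class $\thc(E)\wedge\theta_0$. Its automorphism $(v,y)\mapsto(tv,t^{-n}y)$ has determinant one, so it fixes this class. Restricting to $v=0$ gives
\[
e(E)\wedge\theta_{-n}=e(E)\wedge\theta_0.
\]

Next, $\theta_{j+2}=\theta_j$ in $\SH(k)$. Indeed, identify $T$ with $\PP^1/(\PP^1-\{[1:0]\})$ by $y\mapsto[1:y]$. The projection $\PP^1_+\to T$ has a stable section, and $\theta_j$ is covered by $g_j\colon\Gm\times\PP^1\to\PP^1$, $g_j(t,[x:y])=[x:t^jy]$. The maps $g_{j+2}$ and $g_j$ differ by $\operatorname{diag}(t^{-1},t)$, a product of elementary matrices over $k[t,t^{-1}]$, so they are $\A^1$-homotopic. As $n$ is odd, we obtain $e(E)\wedge\theta_{-1}=e(E)\wedge\theta_0$.

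Now compose with the map
\[
q\colon\A^2-\{0\}\to(\A^2-\{0\})/\{y\ne0\}\cong\Gm_+\wedge T,
\]
where $(t,y)$ are the coordinates on $\A^2$ and the isomorphism is excision. The map $\theta_0q$ factors through $y\colon\A^2-\{0\}\to\A^1$, so it is zero. Since $[t:y]=[1:t^{-1}y]$, the map $\theta_{-1}q$ is $H$ followed by the isomorphism $\PP^1\cong T$. Hence $e(E)\wedge H=0$.
\end{proof}

\section{Special linear and symplectic classifying spaces.}

For the rest of the paper $Y$ is a small pointed motivic space and $M=A^{[\star]}_*(Y)$.

\begin{definition}
For $Z\in\SH(k)$ put
\[
M(Z)=(A\wedge Z)^{[\star]}_*(Y),\qquad R(Z)=(A\wedge Z)^{[2\star]}_0(\pt).
\]
The \emph{K\"unneth map} is given by the left action of $A$ on $A\wedge Z$:
\[
\kappa_Z\colon M\otimes_RR(Z)\to M(Z),\qquad \alpha\otimes z\mapsto\alpha\cdot z.
\]
\end{definition}

The map $\kappa_\SSp$ is bijective. Both sides of $\kappa_Z$ are covariant in $Z$, commute with direct sums and sequential homotopy colimits, and are merely regraded when $Z$ is replaced by $Z\wedge T^{\pm2}$. Moreover $\kappa$ commutes with left multiplication by $\eta$ and with morphisms of left $A$-modules $A\wedge Z\to A\wedge Z'$. In particular, it commutes with the Thom isomorphisms and Euler classes of bundles of even rank.

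For a closed subgroup $G\subset\SL_n$ let $\Bc G=\varinjlim_NV_N/G$. This space is a model for the \'etale classifying space of $G$ \cite[\S4, Proposition~2.6]{MV}. Hence, in the motivic homotopy category, it is independent of the embedding and functorial in $G$.

A representation $G\to\SL_r$ with $r>0$ defines compatible special linear bundles over the varieties $V_N/G$. Their Euler classes give an operator $e$ on $M(\Bc G)=\varinjlim_NM(V_N/G)$. By Lemma~\ref{lem_euler}(1) it is \emph{locally nilpotent}: every element is killed by some power of $e$.

Suppose that $\A^r-\{0\}=G/(G'\ltimes U)$, where $U$ is unipotent. We need three instances:
\[
(G,G')=(\SL_r,\SL_{r-1})\ \ (r\ge2),\qquad(\Sp_{2m},\Sp_{2m-2}),\qquad(\SL_2^m,\SL_2^{m-1}).
\]
In the first two the representation is the standard one, and in the third it is the projection to any one factor. The complement of the zero section in the bundle over $V_N/G$ is then $V_N/(G'\ltimes U)$. The map to it from $V_N/G'$ is Zariski locally trivial with fibre the affine space $U$, hence a motivic equivalence. So in the colimit \eqref{eq_triangle} gives a long exact sequence
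\begin{equation}\label{eq_gysin}
\dots\to M(\Bc G')\to M(\Bc G)\xrightarrow{e}M(\Bc G)\to M(\Bc G')\to M(\Bc G)\to\dots
\end{equation}

Put $P_m=\Bc(\SL_2^m)$. For the groups $\SL_2^m\subset\Sp_{2m}\subset\SL_{2m}$ let $e$ denote the Euler operator of the standard representation of rank $2m$. The maps induced by these inclusions commute with $e$.

\begin{lemma}\label{lem_split}
For $m\ge1$ the following maps are surjective:
\begin{enumerate}
\item $e\colon M(P_m)\to M(P_m)$;
\item $M(P_m)\to M(\BSp_{2m})$;
\item $M(P_m)_\eta\to M(\BSL_{2m})_\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $e=e_1\cdots e_m$, where $e_j$ is the Euler operator of the $j$-th projection. The corresponding inclusion $\SL_2^{m-1}\subset\SL_2^m$ has a retraction, so $M(P_{m-1})\to M(P_m)$ is injective. By \eqref{eq_gysin} each $e_j$ is surjective, which proves (1).

We prove (2) and (3) by induction on $m$, starting from the trivial case $m=0$. Write $f$ for the map in question and $Q_m$ for its target. The kernel of $e$ on $Q_m$ is the image of $Q_{m-1}$. In case (2), and for $m=1$, this is \eqref{eq_gysin}. In case (3) with $m\ge2$ the kernel is the image of $M(\BSL_{2m-1})_\eta$, and $Q_{m-1}$ maps onto this group by \eqref{eq_gysin} and Lemma~\ref{lem_euler}(2). By the induction hypothesis, every element of $\ker e$ thus comes from $P_{m-1}$, and so lies in the image of $f$.

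Now let $x\in Q_m$ satisfy $e^rx=0$. We show that $x\in\operatorname{im}f$ by induction on $r$, the case $r=0$ being trivial. We have $ex=f(y)$ by induction and $y=ez$ by (1). Then $x-f(z)\in\ker e\subset\operatorname{im}f$. As $e$ is locally nilpotent, $f$ is surjective.
\end{proof}

\begin{lemma}\label{lem_Sp}
The map $\kappa_{\BSp_{2m}}$ is bijective for all $m\ge0$.
\end{lemma}
\begin{proof}
For $m=0$ this is $\kappa_\SSp$. Let $m\ge1$. By Lemma~\ref{lem_split}(1) and (2), $e$ is surjective on $M(\BSp_{2m})$, so \eqref{eq_gysin} breaks into short exact sequences. Taking $Y=\pt_+$ and the bidegrees $([2\star],0)$ gives the same short exact sequence for $R(-)$. We obtain a commutative diagram with exact rows
\[
\xymatrix@C=1.1pc{
& M\otimes_RR(\BSp_{2m-2})\ar[r]\ar[d] & M\otimes_RR(\BSp_{2m})\ar[r]^{e}\ar[d]^{\kappa} & M\otimes_RR(\BSp_{2m})\ar[r]\ar[d]^{\kappa} & 0\\
0\ar[r] & M(\BSp_{2m-2})\ar[r] & M(\BSp_{2m})\ar[r]^{e} & M(\BSp_{2m})\ar[r] & 0.
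}
\]
The left vertical map is bijective by induction. By the snake lemma, $e$ is injective on $\ker\kappa$ and on $\coker\kappa$. It is also locally nilpotent on both groups, so both vanish.
\end{proof}

\begin{corollary}\label{cor_A}
The map $\kappa_A$ becomes surjective after inverting $\eta$.
\end{corollary}
\begin{proof}
The map $M(\BSp_{2m})_\eta\to M(\BSL_{2m})_\eta$ is surjective by Lemma~\ref{lem_split}(3). By Lemma~\ref{lem_Sp} and naturality, $(\kappa_Z)_\eta$ is therefore surjective for $Z=\BSL_{2m}$. By \eqref{eq_thom} the same holds for the $2m$-th space of $A$. Desuspend by $T^{2m}$ and pass to the colimit over $m$.
\end{proof}

\section{Hermitian $K$-theory and Witt groups.}

We quote three facts. In (b), $X$ is a smooth variety.

(a) For $n\equiv2\pmod4$ the $n$-th space of $B$ is the symplectic $K$-theory space. It is motivically equivalent to $\Z\times\BSp$, where $\BSp$ is the sequential homotopy colimit of the $\BSp_{2m}$ (\cite[Theorem~8.2]{PW2}, \cite[Theorem~1.3]{ST}).

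(b) The ring $B^{[\star]}_*(X)$ is Schlichting's hermitian $K$-theory ring $\KO^{[\star]}_*(X)$ \cite[Theorems~1.3--1.6]{PW2}, and $B^{[n]}_0(X)=\GW^n(X)$. There is an element $\eta_S\in B^{[-1]}_{-1}(\pt)$ such that multiplication by $\eta_S$ from $B^{[n]}_i(X)$ to $B^{[n-1]}_{i-1}(X)$ is bijective for $i<0$, and for $i=0$ identifies its target with the quotient $\W^n(X)$ of $\GW^n(X)$ \cite[Section~6, in particular Proposition~6.3]{Sch}.

(c) The pullback $\W^n(\pt)\to\W^n(\PP^2)$ is bijective for every $n$ \cite{Gi,Ne}.

\begin{corollary}\label{cor_B}
The map $\kappa_B$ is bijective.
\end{corollary}
\begin{proof}
The class of spectra $Z$ with $\kappa_Z$ bijective is closed under direct sums, retracts, sequential homotopy colimits and $-\wedge T^{\pm2}$. By Lemma~\ref{lem_Sp} it contains $(\Z\times\BSp)_+$, and hence the pointed space $\Z\times\BSp$, which is a stable retract of it. By (a), $B$ is a homotopy colimit of the spectra $(\Z\times\BSp)\wedge T^{-4j-2}$.
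\end{proof}

Let $\W^\star(X)[\eta,\eta^{-1}]$ be the bigraded ring $\bigoplus_{j\in\Z}\W^\star(X)\eta^j$ in which $a\in\W^n(X)$ has bidegree $([n],0)$, $\eta$ has bidegree $([-1],-1)$, and $\eta a=(-1)^na\eta$. The next lemma is deduced in \cite{An16} from the equality $\eta=\eta_S$. A divisibility argument is enough.

\begin{lemma}\label{lem_witt}
For a smooth variety $X$ there is a natural isomorphism of bigraded rings $B^{[\star]}_{\eta*}(X)\cong\W^\star(X)[\eta,\eta^{-1}]$. It identifies $B^{[n]}_0(X)\to B^{[n]}_{\eta0}(X)$ with the surjection $\GW^n(X)\to\W^n(X)$.
\end{lemma}
\begin{proof}
Covering $\PP^2$ by $\A^2$ and $\PP^2-\{0\}\simeq\PP^1$ shows that the cone of $H$ is $\PP^2$. By (b) and (c), the reduced groups $B^{[n]}_i$ of $\PP^2$ vanish for $i<0$. Hence $\eta\colon B^{[-1]}_{-1}(\pt)\to B^{[-2]}_{-2}(\pt)$ is surjective, and $\eta$ divides $\eta_S^2$. By (b), $\eta_S$ divides $\eta$. So inverting $\eta$ is the same as inverting $\eta_S$, and (b) identifies $B^{[\star]}_{\eta0}(X)$ with the quotient ring $\W^\star(X)$ of $\GW^\star(X)$.

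Since $\eta$ is now a unit of bidegree $([-1],-1)$, we have $B^{[\star]}_{\eta*}(X)=\bigoplus_j B^{[\star]}_{\eta0}(X)\eta^j$. The commutation rule holds because $\langle-1\rangle=-1$ in $\W^0(\pt)$.
\end{proof}

\section{The Conner--Floyd isomorphism.}

\begin{theorem}[Ananyevskiy]\label{thm_main}
Let $Y$ be a small pointed motivic space. Then $\alpha\otimes b\mapsto\varphi(\alpha)b$ defines an isomorphism of bigraded rings
\[
\MSL^{[\star]}_{\eta*}(Y)\otimes_{\MSL^{[2\star]}_0(\pt)}\BO^{[2\star]}_{\eta0}(\pt)\xrightarrow{\simeq}\BO^{[\star]}_{\eta*}(Y).
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem_mult} and the centrality of the bidegrees $([2\star],0)$, the formula defines a homomorphism of bigraded rings, both in the statement and before localization:
\[
\Phi\colon M\otimes_R\Lambda\to B^{[\star]}_*(Y).
\]
We show that $\Phi$ is surjective and that each element of its kernel is killed by a power of $\eta$.

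\emph{Surjectivity.} Let $u_Z\colon Z\to A\wedge Z$ be induced by the unit of $A$, and put $\mu=m_B(\varphi\wedge\id)\colon A\wedge B\to B$. Then $\mu u_B=\id$. Lemma~\ref{lem_mult} with $Z=B$ gives
\[
\mu(\alpha\cdot z)=\varphi(\alpha)\mu(z)\qquad\text{for }\alpha\in M,\ z\in R(B).
\]
For $Y=\pt_+$ this shows that $\mu\colon R(B)\to\Lambda$ is $R$-linear, and in general it says that $\mu\kappa_B=\Phi\circ(\id\otimes\mu)$. Using Corollary~\ref{cor_B}, define
\[
s\colon B^{[\star]}_*(Y)\xrightarrow{u_B}M(B)\xrightarrow{\kappa_B^{-1}}M\otimes_RR(B)\xrightarrow{\id\otimes\mu}M\otimes_R\Lambda.
\]
Then $\Phi s=\mu u_B=\id$. The map $s$ is $\Lambda$-linear, since each of the three arrows respects the right action of $B$.

\emph{The kernel.} Let $\alpha\in M$ and put $\beta=\eta^N\alpha$. By Corollary~\ref{cor_A}, for all large $N$ we can write
\[
u_A(\beta)=\sum\alpha_i\cdot z_i,\qquad\alpha_i\in M,\ z_i\in R(A).
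\]
Put $r_i=m_A(z_i)\in R$. Applying $m_A$ and $\id\wedge\varphi$ to this equality gives, respectively,
\[
\beta=\sum\alpha_ir_i,\qquad u_B(\varphi(\beta))=\sum\alpha_i\cdot(\id\wedge\varphi)(z_i).
\]
By Lemma~\ref{lem_mult} we have $\mu(\id\wedge\varphi)(z_i)=\varphi(r_i)$. Therefore
\[
s(\varphi(\beta))=\sum\alpha_i\otimes\varphi(r_i)=\sum\alpha_ir_i\otimes1=\beta\otimes1.
\]
By $\Lambda$-linearity, every $x\in M\otimes_R\Lambda$ satisfies $s\Phi(\eta^Nx)=\eta^Nx$ for large $N$. So $\Phi(x)=0$ implies $\eta^Nx=0$.

It follows that the localization $\Phi_\eta$ is bijective. It factors as
\[
M_\eta\otimes_R\Lambda\to M_\eta\otimes_RB^{[2\star]}_{\eta0}(\pt)\to B^{[\star]}_{\eta*}(Y).
\]
The first arrow is surjective by Lemma~\ref{lem_witt}, so the second is bijective.
\end{proof}

\begin{corollary}\label{cor_main}
Let $X$ be a smooth variety. Then $\varphi$ gives an isomorphism of bigraded rings
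\[
\MSL^{[\star]}_{\eta*}(X)\otimes_{\MSL^{[2\star]}_0(\pt)}\W^{2\star}(\pt)\xrightarrow{\simeq}\W^\star(X)[\eta,\eta^{-1}].
\]
\end{corollary}
\begin{proof}
Take $Y=X_+$ in Theorem~\ref{thm_main} and apply Lemma~\ref{lem_witt} to $X$ and to $\pt$.
\end{proof}

\begin{remark}
The same argument reproves the theorem of Panin and Walter \cite[Theorem~1.1]{PW4} over $k$. Lemma~\ref{lem_Sp} and Corollary~\ref{cor_B} use Thom classes of symplectic bundles only, so they hold for $A=\MSp$. In that case $\kappa_A$ is bijective by Lemma~\ref{lem_Sp} and \eqref{eq_thom}, and one can take $N=0$ above.
\end{remark}

\begin{thebibliography}{PW10d}

\bibitem[Ad74]{Ad74}
J.~F.~Adams,
\emph{Stable homotopy and generalised homology},
Univ. of Chicago Press, 1974.

\bibitem[An15]{An15}
A.~Ananyevskiy,
The special linear version of the projective bundle theorem,
\emph{Compositio Math.} \textbf{151} (2015), 461--501.

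\bibitem[An16]{An16}
A.~Ananyevskiy,
On the relation of special linear algebraic cobordism to Witt groups,
\emph{Homology Homotopy Appl.} \textbf{18} (2016); arXiv:1212.5780.

\bibitem[An20]{An20}
A.~Ananyevskiy,
SL-oriented cohomology theories,
\emph{Contemp. Math.} \textbf{745} (2020); arXiv:1901.01597.

\bibitem[BH20]{BH}
T.~Bachmann and M.~J.~Hopkins,
$\eta$-periodic motivic stable homotopy theory over fields,
arXiv:2005.06778.

\bibitem[CF66]{CF}
P.~E.~Conner and E.~E.~Floyd,
\emph{The relation of cobordism to $K$-theories},
Lecture Notes in Math. 28, Springer, 1966.

\bibitem[Gi01]{Gi}
S.~Gille,
A note on the Witt group of $\PP^n$,
\emph{Math. Z.} \textbf{237} (2001), 601--619.

\bibitem[HW19]{HW}
J.~Hornbostel and M.~Wendt,
Chow--Witt rings of classifying spaces for symplectic and special linear groups,
\emph{J. Topol.} \textbf{12} (2019); arXiv:1703.05362.

\bibitem[Lev19]{Lev}
M.~Levine,
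Motivic Euler characteristics and Witt-valued characteristic classes,
\emph{Nagoya Math. J.} \textbf{236} (2019); arXiv:1806.10108.

\bibitem[MS74]{MS}
J.~Milnor and J.~Stasheff,
\emph{Characteristic classes},
Princeton Univ. Press, 1974.

\bibitem[Mor04]{Mor04}
F.~Morel,
An introduction to $\A^1$-homotopy theory,
\emph{ICTP Lecture Notes} \textbf{XV} (2004), 357--441.

\bibitem[MV99]{MV}
F.~Morel and V.~Voevodsky,
$\A^1$-homotopy theory of schemes,
\emph{Publ. Math. IH\'ES} \textbf{90} (1999), 45--143.

\bibitem[Ne09]{Ne}
A.~Nenashev,
On the Witt groups of projective bundles and split quadrics: geometric reasoning,
\emph{J. $K$-Theory} \textbf{3} (2009), 533--546.

\bibitem[PW10a]{PW1}
I.~Panin and C.~Walter,
Quaternionic Grassmannians and Borel classes in algebraic geometry,
arXiv:1011.0649.

\bibitem[PW10b]{PW2}
I.~Panin and C.~Walter,
On the motivic commutative ring spectrum BO,
arXiv:1011.0650.

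\bibitem[PW10c]{PW3}
I.~Panin and C.~Walter,
On the algebraic cobordism spectra MSL and MSp,
arXiv:1011.0651.

\bibitem[PW10d]{PW4}
I.~Panin and C.~Walter,
On the relation of symplectic algebraic cobordism to hermitian $K$-theory,
arXiv:1011.0652.

\bibitem[Sch17]{Sch}
M.~Schlichting,
Hermitian $K$-theory, derived equivalences and Karoubi's fundamental theorem,
\emph{J. Pure Appl. Algebra} \textbf{221} (2017); arXiv:1209.0848.

\bibitem[ST15]{ST}
M.~Schlichting and G.~S.~Tripathi,
Geometric models for higher Grothendieck--Witt groups in $\A^1$-homotopy theory,
\emph{Math. Ann.} \textbf{362} (2015); arXiv:1309.5818.

\end{thebibliography}
\end{document}
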